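\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\def\Z{{\bf Z}}
\def\F{{\bf F}}
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\P{{\bf P}}
\def\A{{\mathbb A}}
\def\cO{\mathcal{O}}
\def\phi{\varphi}
\def\isom{\simeq}
\def\dra{\dashrightarrow}
\def\bw#1{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}

\title[Irrationality of the Klein GM threefolds]{Two conics and the irrationality of the Klein Gushel--Mukai threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

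\begin{abstract}
Debarre and Mongardi proved that every smooth Gushel--Mukai threefold associated with the Klein Lagrangian is irrational. We give a short proof that can be checked entirely by hand. One of these threefolds has an automorphism of order $11$ and projects onto the same quartic from two different conics. This yields a second automorphism of its intermediate Jacobian, and a count of fixed points shows that no product of Jacobians of curves of that dimension has two such automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Gushel--Mukai (GM) threefolds are the smooth complex prime Fano threefolds of degree~$10$. Beauville showed in \cite[Theorem~5.6]{bea1} that the general one is irrational. The first explicit irrational examples are due to Debarre and Mongardi, whose main result \cite[Theorem~5.2]{dm} is that {\em every smooth GM threefold associated with the Klein Lagrangian $\A$ of \cite{mon} is irrational.} The purpose of this note is to give an elementary proof of that statement (Theorem~\ref{main}).

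The proof in \cite{dm} goes through the geometry of Eisenbud--Popescu--Walter (EPW) sextics. Computer calculations show that $\A$ has no decomposable vectors and that the singular locus of its EPW sextic is a smooth surface. The main theorem of \cite{dkij} identifies the intermediate Jacobians of the threefolds with the Albanese variety of a double cover of this surface. The action of $\PSL(2,\F_{11})$ on the sextic is lifted to the cover, and the resulting representation is computed from a locally free resolution. Finally, since the Hurwitz bound is too weak, tables of automorphism groups of curves of genus $10$ are used. Billi and Wawak applied this method to the group $\mathfrak A_7$ in \cite{bw}. The recent preprint \cite{cckkm} obtains much more, the irrationality of all smooth ordinary GM threefolds, by means of Gromov--Witten theory and of decomposition and blow-up theorems for nonarchimedean quantum connections.

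None of these tools is needed here. We work with one threefold $X\subset\P^7$, defined by six trinomials and preserved by a diagonal automorphism $c$ of order $11$. This automorphism is not enough by itself, because there are curves of genus $10$ with an automorphism of order $11$. The new observation is that two coordinate projections of $X$, each centered at a smooth conic, have the same image, a quartic in $\P^4$ (Proposition~\ref{proj}). Comparing them gives a birational self-map $\phi$ of $X$ such that $\phi c\phi^{-1}=c^4$, and $\phi$ acts on the intermediate Jacobian (Proposition~\ref{action}). On a curve of genus at most~$10$, this relation would force $c$ to have at least five fixed points, whereas the Riemann--Hurwitz formula allows at most four (Proposition~\ref{curves}). Apart from textbook facts, the proof relies only on the Clemens--Griffiths criterion, the Torelli theorem for curves, and the value $b_3(X)=20$.

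Several of the ideas come from earlier work. As in \cite{dm}, the strategy of excluding Jacobians by their automorphisms is Beauville's \cite{bea2}, and our use of the Lefschetz formula follows his treatment of the Klein cubic in \cite{bea3}. The pair $(X,c)$ appears in \cite{dm}. The map $\phi$ is modeled on the conic transformations studied, after Khashin, in \cite{dim}, and the invariance of intermediate Jacobians under flops is due to Koll\'ar \cite{kol}. The passage from $X$ to the other threefolds is a theorem of Debarre and Kuznetsov \cite{dkclass}. We include proofs of these last two facts in the form in which we use them.

Section~\ref{s2} sets up the construction of GM threefolds from Lagrangians. Section~\ref{s3} contains all the explicit calculations, and Section~\ref{s4} deduces the theorem. Appendix~\ref{app} reproves the birationality theorem of Debarre and Kuznetsov.

\smallskip
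\noindent{\bf Notation.} We work over $\C$. The symbol $V_m$ stands for a vector space of dimension~$m$, and $\zeta$ for a primitive $11$th root of unity. Isomorphisms between Jacobians or intermediate Jacobians are understood to preserve the origins and the principal polarizations.

\section{Lagrangians and Gushel--Mukai threefolds}\label{s2}

We first recall the construction of \cite[Section~3]{dkclass}, which extends that of \cite{im}. Fix an identification $\bw6V_6=\C$ and let $A\subset\bw3V_6$ be a subspace that is Lagrangian for the wedge product. Let $V_5\subset V_6$ be a hyperplane such that
$$N:=A\cap\bw3V_5$$
has dimension $2$. Choose $e\in V_6\smallsetminus V_5$ and write the elements of $A$ as
\begin{equation}\label{xi}
\xi=e\wedge w+\eta,\qquad w\in\bw2V_5,\quad \eta\in\bw3V_5.
\end{equation}
The Lagrangian condition $\xi\wedge\xi'=0$ reads $w\wedge\eta'=w'\wedge\eta$. The components $w$ therefore fill out the $8$-dimensional space $W:=N^\perp\subset\bw2V_5$, and each $v\in V_6$ defines a symmetric bilinear form
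$$q_v(w,w'):=v\wedge w\wedge\xi'$$
on $W\isom A/N$. For $v\in V_5$, these are the Pl\"ucker quadrics. The common zero scheme of all the $q_v$ is thus
$$X_{A,V_5}:=\Gr(2,V_5)\cap\P(W)\cap\{w\wedge\eta=0\}.$$
The schemes $X_{A,V_5}$ are the (ordinary) {\em GM threefolds associated with $A$}. The next lemma is one direction of \cite[Theorem~3.16]{dkclass}; a {\em decomposable vector} is a nonzero product $v_1\wedge v_2\wedge v_3$.

\begin{lemm}\label{smooth}
If $A$ contains no decomposable vectors, $X_{A,V_5}$ is a smooth threefold.
\end{lemm}

\begin{proof}
It is cut out in $\Gr(2,V_5)$ by a basis of $N$ and by a quadric whose differential at $w$ is $2\eta$ modulo $N$. The tangent space at $w$ to the affine cone over $\Gr(2,V_5)$ has annihilator $w\wedge V_5\subset\bw3V_5$. If the intersection is not transverse at $[w]$, there are therefore a nonzero pair $(t,\kappa)\in\C\times N$ and $u\in V_5$ such that $t\eta+\kappa=w\wedge u$. Then $t\xi+\kappa=w\wedge(te+u)$ lies in $A$ and is nonzero because $\xi\notin N$. This is a contradiction.
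\end{proof}

In this case, by adjunction and the Lefschetz hyperplane theorem, $X_{A,V_5}$ is connected and its Picard group is generated by the hyperplane class $H=-K_{X_{A,V_5}}$, with $H^3=10$. Its Betti numbers are $1,0,1,20,1,0,1$ (\cite[\S12.2]{ip}), so its intermediate Jacobian is a principally polarized abelian variety of dimension $10$.

\begin{prop}[Debarre--Kuznetsov]\label{partners}
If $A$ contains no decomposable vectors, any two GM threefolds associated with $A$ are birational.
\end{prop}

This is \cite[Theorem~4.7]{dkclass}. A complete proof is given in Appendix~\ref{app}.

\section{The Klein Lagrangian}\label{s3}

\subsection{The Lagrangian $\A$ and the threefold $X$}

Let $(e_0,\dots,e_5)$ be a basis of $V_6$ and abbreviate $e_i\wedge e_j\wedge e_k$ to $e_{ijk}$. Indices involving the letter $i$ are taken modulo $5$ in $\{1,\dots,5\}$. The Klein Lagrangian $\A$ is spanned by the ten vectors
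$$\alpha_i:=e_{0,i,i+1}+e_{i+1,i+3,i+4},\qquad \beta_i:=e_{0,i,i+2}-e_{i+2,i+3,i+4}.$$
Up to signs, this is the basis listed in \cite[Section~3.2]{dm}.

Take $V_5=\langle e_0,\dots,e_4\rangle$ and $e=e_5$. The components \eqref{xi} of $\xi=\sum(a_i\alpha_i+b_i\beta_i)$ are
\begin{align*}
w&=-a_5e_{01}-b_5e_{02}+b_3(e_{03}-e_{12})+a_4(e_{04}+e_{23})+a_2e_{13}-b_2e_{14}+a_1e_{24}-b_1e_{34},\\
\eta&=a_1e_{012}+a_2e_{023}+a_5e_{134}+b_1e_{013}+b_2e_{024}-b_5e_{234}+a_3\alpha_3+b_4\beta_4.
\end{align*}
Hence $N=\langle\alpha_3,\beta_4\rangle$, and $a_1,a_2,a_4,a_5,b_1,b_2,b_3,b_5$ are coordinates on $W$. Expanding $w\wedge w$ and $w\wedge\eta$, we find that $X:=X_{\A,V_5}\subset\P^7$ is defined by the six quadrics
\begin{align*}
Q_0&=a_1a_2+a_4b_2-b_1b_3,& Q_3&=a_1a_5+a_4b_3+b_2b_5,\\
Q_1&=a_4^2-a_1b_3+b_1b_5,& Q_4&=b_3^2-a_2b_5+a_4a_5,\\
Q_2&=a_2a_4+a_5b_1+b_2b_3,& Q_5&=a_1b_1+a_2b_2-a_5b_5.
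\end{align*}
Here $Q_j$ is, for $j\le4$ and up to sign, the Pl\"ucker relation that omits the index $j$, and $w\wedge\eta=-2Q_5\,e_{01234}$.

\begin{prop}\label{nodec}
There are no decomposable vectors in $\A$. In particular, $X$ is a smooth GM threefold.
\end{prop}

\begin{proof}
Suppose that $\xi\in\A$ is decomposable. Since $w$ is a contraction of $\xi$, we have $w\wedge\xi=0$, that is, $w\wedge w=0$ and $w\wedge\eta=0$. So all the $Q_j$ vanish at $\xi$. The cyclic permutation of $e_1,\dots,e_5$ preserves decomposability and shifts the indices of the $\alpha_i$ and $\beta_i$. The shifts of $Q_5$, $Q_1$, and $Q_4$ therefore vanish as well. With $m_i:=a_ib_i$, this gives, for all $i$,
$$m_i=m_{i+1}+m_{i+2},\qquad a_i^2=a_{i+2}b_{i+4}-b_{i+1}b_{i+2},\qquad b_i^2=a_{i+4}b_{i+2}-a_{i+1}a_{i+2}.$$
The polynomials $T^2+T-1$ and $T^5-1$ are coprime, so the first relation implies $a_ib_i=0$ for all $i$.

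If $b_ib_{i+1}\ne0$, then $a_i=a_{i+1}=0$. The third relation gives $b_{i+2}\ne0$, hence $a_{i+2}=0$, hence $b_{i+1}^2=a_ib_{i+3}-a_{i+2}a_{i+3}=0$, which is absurd. The second relation thus reduces to $a_i^2=a_{i+2}b_{i+4}$. If $a_i\neq0$, it shows that $b_{i+4}$ and $a_{i+2}$ are nonzero and, applied again, that $a_{i+4}$ is nonzero. This contradicts $m_{i+4}=0$. So all the $a_i$ vanish, and by the third relation so do all the $b_i$. This contradicts $\xi\ne0$.
\end{proof}

\subsection{Two projections onto a quartic}

On the coordinate plane of $\P^7$ with coordinates $a_4,b_1,b_5$, the only $Q_j$ that does not vanish identically is $Q_1$. On the plane with coordinates $b_3,a_2,b_5$, it is $Q_4$. These planes therefore meet $X$, as schemes, in the smooth conics
$$\Gamma_1=\{a_4^2+b_1b_5=0\}\qquad\text{and}\qquad\Gamma_2=\{b_3^2-a_2b_5=0\}.$$
For $k\in\{1,2\}$, let $X_k$ be the blow-up of $X$ along $\Gamma_k$, with exceptional divisor $E_k$. The projections from the two planes,
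$$\pi_1=(a_5:a_1:a_2:b_2:b_3)\qquad\text{and}\qquad\pi_2=(a_4:a_5:a_1:b_1:b_2),$$
define morphisms $\pi_k\colon X_k\to\P^4$ such that
\begin{equation}\label{crepant}
\pi_k^*\cO(1)\isom\cO_{X_k}(H-E_k)\isom\omega_{X_k}^{-1}.
\end{equation}
Let $(x:y:z:s:t)$ be the coordinates on $\P^4$.

\begin{prop}\label{proj}
Both $\pi_1$ and $\pi_2$ are birational onto the quartic $Z\subset\P^4$ defined by
$$F:=x^3y+y^2z^2+xzs^2+z^2st-ys^2t-xt^3.$$
\end{prop}

\begin{proof}
Set $D:=xs+zt$. With $(x,y,z,s,t)=(a_5,a_1,a_2,b_2,b_3)$, we have the identities
\begin{align*}
xQ_0+tQ_2&=Da_4+xyz+st^2,\\
sQ_2-zQ_0&=Db_1+s^2t-yz^2,\\
xQ_3-tQ_4&=Db_5+x^2y-t^3.
\end{align*}
Multiplying $Q_5=yb_1+zs-xb_5$ by $D$, we obtain on $X$
$$0=y(yz^2-s^2t)+zsD+x(x^2y-t^3)=F.$$
With $(x,y,z,s,t)=(a_4,a_5,a_1,b_1,b_2)$, we have the identities
\begin{align*}
zQ_2-xQ_0&=Db_3+yzs-x^2t,\\
tQ_0+sQ_2&=Da_2+xt^2+ys^2,\\
xQ_1+zQ_3&=Db_5+x^3+yz^2.
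\end{align*}
Multiplying $Q_5=zs+ta_2-yb_5$ by $D$, we obtain on $X$
$$0=zsD-t(xt^2+ys^2)+y(x^3+yz^2)=F.$$

In neither case does $D$ vanish identically on $X$: evaluate it at the point of $X$ whose only nonzero coordinates are $a_5=b_2=1$, respectively $a_1=b_2=1$. Where $D\ne0$, the identities recover the three missing coordinates, so $\pi_k$ is birational onto its image. The normal bundle of $\Gamma_k$ has degree $H\cdot\Gamma_k-2=0$, so this image has degree $(H-E_k)^3=10-3\cdot2=4$. Being contained in $Z$, it is equal to $Z$.
\end{proof}

\subsection{An automorphism of order $11$}

Let $c$ be the transformation that multiplies $a_i$ by $\zeta^{4^i}$ and $b_i$ by $\zeta^{-4^i}$. Its weights modulo $11$ are
\begin{equation}\label{weights}
\begin{array}{cccccccc}
a_1&a_2&a_4&a_5&b_1&b_2&b_3&b_5\\ \hline
4&5&3&1&7&6&2&10
\end{array}
\end{equation}
The quadrics $Q_0,\dots,Q_5$ are homogeneous of weights $9,6,8,5,4,0$, so $c$ is an automorphism of $X$ of order $11$. It preserves both conics, hence lifts to $X_1$ and $X_2$. The coordinates of $\pi_1$ have weights $(1,4,5,6,2)$. These are $4$ times the weights $(3,1,4,7,6)$ of the coordinates of $\pi_2$. The birational map $\phi:=\pi_2^{-1}\circ\pi_1\colon X_1\dra X_2$ therefore satisfies
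\begin{equation}\label{rel}
\phi\circ c=c^4\circ\phi.
\end{equation}

\section{Irrational GM threefolds}\label{s4}

\subsection{Automorphisms of the intermediate Jacobian}

We show that $\phi$ acts on $\Jac(X)$. This is an instance of invariance under flops (\cite{kol}), which we check directly.

\begin{prop}\label{action}
The intermediate Jacobian $\Jac(X)$ has automorphisms $\gamma$ and $\sigma$ such that $\gamma$ has order $11$ and $\sigma\gamma\sigma^{-1}=\gamma^4$.
\end{prop}

\begin{proof}
Let $\gamma:=c_*$. The weights \eqref{weights} are distinct, so $c$ has finitely many fixed points on $X$. By the Lefschetz formula, their number is $4-\Tr(c_*\vert_{H^3(X,\Q)})$. If $\gamma$ were trivial, this number would be $-16$. Hence $\gamma$ has order $11$.

Let $T$ be a smooth projective resolution of the graph of $\phi$, with projections $p_k\colon T\to X_k$, and let $R_k\in|K_T-p_k^*K_{X_k}|$ be the ramification divisor of $p_k$. Since $p_k$ is birational, $p_k(R_k)$ has dimension at most $1$, hence $h^0(T,\cO_T(R_k))=1$. Since $\pi_1p_1=\pi_2p_2$, the divisors $R_1$ and $R_2$ are linearly equivalent by \eqref{crepant}. They are therefore equal.

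Let $T^0\subset T$ be their common complement. By Zariski's Main Theorem, each $p_k$ identifies $T^0$ with an open subset $X_k\smallsetminus B_k$, over which $p_k$ is an isomorphism, and $\dim(B_k)\le1$. The exact sequence
$$H^3_c(T^0,\Z)\longrightarrow H^3(X_k,\Z)\longrightarrow H^3(B_k,\Z)=0$$
shows that the two injections $p_k^*\colon H^3(X_k,\Z)\to H^3(T,\Z)$ have the same image, namely that of $H^3_c(T^0,\Z)$. Both respect Hodge structures and intersection forms, so
$$\sigma:=(p_2^*)^{-1}p_1^*=p_{2*}p_1^*$$
defines an isomorphism $\Jac(X_1)\to\Jac(X_2)$. It is the action of the graph of $\phi$, which is invariant under $(c,c^4)$ by \eqref{rel}; hence $\sigma c_*=c_*^4\sigma$. Finally, $\Gamma_k$ is a smooth rational curve, so pullback is a $c$-equivariant isomorphism $\Jac(X)\to\Jac(X_k)$. We may thus view $\sigma$ as an automorphism of $\Jac(X)$.
\end{proof}

\subsection{Automorphisms of products of Jacobians}

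We use two classical facts. An automorphism of a product of nonzero Jacobians permutes the factors, which correspond to the irreducible components of the theta divisor (\cite[Corollary~3.23]{cg}). For a smooth projective curve $C$ of genus at least $2$, the Torelli theorem says that $\Aut(C)$ embeds in $\Aut(\Jac(C))$ and that every element of the latter group lies in $\Aut(C)$ up to sign (\cite[Theorem~12.1]{mil}). In particular, all squares lie in $\Aut(C)$.

\begin{prop}\label{curves}
Let $J$ be a product of Jacobians of curves, with $\dim(J)\le10$. There are no automorphisms $\gamma$ and $\sigma$ of $J$ such that $\gamma$ has order $11$ and $\sigma\gamma\sigma^{-1}=\gamma^4$.
\end{prop}

\begin{proof}
Suppose that they exist. As $J$ has fewer than $11$ factors, $\gamma$ preserves each of them. A factor on which $\gamma$ acts nontrivially has first Betti number at least $[\Q(\zeta):\Q]=10$. So there are one or two such factors, and $\sigma$ permutes them. Let $\Jac(C)$ be one of them. It is preserved by $\sigma^2$, and the genus $g$ of $C$ satisfies $5\le g\le10$. The squares $\gamma=(\gamma^6)^2$ and $h:=(\sigma^2)^2$ act on $C$, and $h\gamma h^{-1}=\gamma^{256}=\gamma^3$.

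Let $r$ be the number of fixed points of $\gamma$ on $C$ and let $g'$ be the genus of $C/\langle\gamma\rangle$. The Riemann--Hurwitz formula reads
$$g+10=11g'+5r.$$
Since $15\le g+10\le20$, we get $1\le r\le4$.

Let $p$ be a fixed point. Then $\gamma$ acts on the tangent line at $p$ by a primitive $11$th root of unity $\mu$. Since $\gamma=h^{-1}\gamma^3h$, the point $h^{-1}(p)$ is also fixed, with multiplier $\mu^3$. Iterating, we find fixed points with the five distinct multipliers $\mu,\mu^3,\mu^9,\mu^5,\mu^4$. This contradicts $r\le4$.
\end{proof}

\subsection{The irrationality theorem}

\begin{theo}[Debarre--Mongardi]\label{main}
All smooth GM threefolds associated with the Klein Lagrangian $\A$ are irrational.
\end{theo}

\begin{proof}
By the Clemens--Griffiths criterion (\cite[Corollary~3.26]{cg}), the intermediate Jacobian of a rational smooth projective threefold is, as a principally polarized abelian variety, a product of Jacobians of curves. Propositions~\ref{action} and~\ref{curves} therefore show that $X$ is irrational. By Propositions~\ref{nodec} and~\ref{partners}, every GM threefold associated with $\A$ is birational to $X$.
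\end{proof}

\begin{rema}
In \cite{dm}, as in Section~\ref{s2}, GM threefolds are ordinary. Special GM threefolds correspond to hyperplanes with $\dim(N)=3$. A computer calculation in \cite{dm} shows that $\A$ has none, and that the threefolds of the theorem are parametrized by a smooth projective surface. We neither use nor reprove this fact: by Remark~\ref{special}, the proof above would cover special threefolds too.
\end{rema}

\appendix
\section{GM threefolds as double solids}\label{app}

We prove Proposition~\ref{partners}. The idea, taken from \cite{dkclass}, is that the two threefolds are birational to the same double cover of $\P^3$, branched along a linear section of the EPW sextic. We keep the notation of Section~\ref{s2} and assume that $A$ contains no decomposable vectors. Let $\lambda$ be the linear form on $V_6$ with kernel $V_5$ such that $\lambda(e)=1$. Determinants are computed up to nonzero complex constants.

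\subsection{The EPW sextic}

For $v\in V_6$, let $\delta(v)$ be the determinant of the pairing
$$\bw2V_5\times A\longrightarrow\C,\qquad(w,\xi)\longmapsto v\wedge w\wedge\xi.$$
Define $\delta'$ in the same way from another hyperplane $V_5'=\ker(\lambda')$. For $v\notin V_5\cup V'_5$, the projection $V_5\to V'_5$ along $v$ has determinant $\lambda(v)/\lambda'(v)$. Its exterior square has determinant $(\lambda(v)/\lambda'(v))^4$ and identifies the two pairings. Hence
$$f_A:=\delta/\lambda^4=\delta'/\lambda'^4$$
is a homogeneous polynomial of degree $6$ that does not depend on $V_5$.

The pairing vanishes on $W\times N$. It induces $q_v$ on $W\times(A/N)$, and $\lambda(v)$ times a fixed perfect pairing on $(\bw2V_5/W)\times N$. So $\delta(v)=\lambda(v)^2\det(q_v)$, that is,
\begin{equation}\label{disc}
\det(q_v)=\lambda(v)^2f_A(v).
\end{equation}

\subsection{Function fields}

Let $V_4\subset V_5$ be any hyperplane, let $K:=\C(\P(V_4))$, and let $v\in V_4\otimes K$ represent the generic point of $\P(V_4)$.

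\begin{lemm}\label{field}
The function field of $Y:=X_{A,V_5}$ is isomorphic to $K\bigl(\sqrt{f_A(v)}\bigr)$.
\end{lemm}

\begin{proof}
A nonzero element of $N$ is not decomposable, hence is divisible by at most one vector up to scalars. The vectors that occur form a subset of $\P(V_5)$ of dimension at most $\dim(\P(N))<3$. So no nonzero element of $N_K$ is divisible by $v$. Dually, the map $W_K\to\bw2(V_{5,K}/Kv)$ is surjective. Its kernel
$$L:=W_K\cap(v\wedge V_{5,K})$$
has dimension $2$. The form $q_v$ is the pullback of a Pl\"ucker form on $\bw2(V_{5,K}/Kv)$, which is hyperbolic and whose determinant is therefore a nonzero square in $K$. By \eqref{disc}, we have $\det(q_v+tq_e)=t^2f_A(v+te)$. Comparing the coefficients of $t^2$, we obtain
\begin{equation}\label{square}
\det(q_e\vert_L)\in f_A(v)\cdot K^{\times2}.
\end{equation}

Consider now the morphism
$$\rho\colon Y\smallsetminus B\longrightarrow\P(V_4),\qquad[U]\longmapsto[U\cap V_4],$$
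where $B:=Y\cap\Gr(2,V_4)$. All nonzero elements of $\bw3V_4=(\bw2V_4)^\perp$ are decomposable, so $N\cap\bw3V_4=0$ and $B$ lies in $\P(W\cap\bw2V_4)\isom\P^3$, where it is cut out by quadrics. Surfaces in $Y$ have degree divisible by $10$, so $\dim(B)\le1$.

The lines $\P(U)$ with $[U]\in B$ thus do not cover $\P(V_4)$. It follows that the generic fiber of $\rho$ is the whole scheme
$$Y_K\cap\P(v\wedge V_{5,K})=\{q_e\vert_L=0\}\subset\P(L)\isom\P^1_K.$$
This scheme is nonempty, so $\rho$ is a dominant map between integral threefolds and its generic fiber is $\Spec(\C(Y))$. The binary form $q_e\vert_L$ is therefore irreducible, and $\C(Y)$ is obtained from $K$ by adjoining a square root of its discriminant. We conclude with \eqref{square}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{partners}]
Given $X_{A,V_5}$ and $X_{A,V'_5}$ with $V_5\ne V_5'$, apply Lemma~\ref{field} to both with $V_4=V_5\cap V'_5$.
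\end{proof}

\begin{rema}\label{special}
When $\dim(N)=3$, the space $W$ has dimension $7$ and the quadrics $q_v+\lambda(v)u^2$, where $u$ is the coordinate on $\C$, define a special GM threefold in $\P(W\oplus\C)$. It is again a smooth prime Fano threefold of degree $10$ (\cite{dkclass}). Now $\det(q_v)=\lambda(v)f_A(v)$, so these new quadrics satisfy \eqref{disc}. The proof of Lemma~\ref{field} applies to them, with $W\oplus\C$ in place of $W$, and with inverse images under $W\oplus\C\to\bw2V_5$ in place of intersections. So Proposition~\ref{partners} also holds when special threefolds are allowed.
\end{rema}

\end{document}
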